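\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\title{S\'ark\"ozy's Theorem in $\F_q[t]$ with an Exponent Independent of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green, and Li and Sauermann, proved a power saving in S\'ark\"ozy's theorem in $\F_q[t]$ for polynomials $F$ of degree $k$ with $F(0)=0$. Their saving in the exponent tends to zero as $q$ grows. We prove a saving that depends only on $k$. We also obtain it for all tamely ramified intersective polynomials, of any degree and in any characteristic, whether or not they have a root in $\F_q[t]$. For these polynomials and large $q$, our saving is $c/k^2$ with $c$ absolute. The earlier saving has order $1/(k^4\log q)$.
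\end{abstract}

\maketitle

\section{Introduction}

S\'ark\"ozy's theorem \cite{S} says that a set of integers of positive density contains two elements differing by a nonzero square. Green and Sawhney \cite{GS} proved a quasipolynomial bound for this theorem. Recent preprints of OpenAI give a power saving, for squares \cite{O1} and for all intersective polynomials over $\Z$ \cite{O2}.

This paper concerns the same problem in $R=\F_q[t]$, where $q$ is a power of a prime $p$. Let $F\in R[x]$ have degree $k\ge2$. Call $A\subset R$ \emph{$F$-free} if no two distinct elements of $A$ differ by an element of $F(R)$. Let $\gamma_F(n)$ be the largest size of an $F$-free set of polynomials of degree less than $n$. Using the polynomial method of Croot, Lev and Pach \cite{CLP}, Green \cite{G} proved the following under a condition on the number of roots of $F$, which Li and Sauermann removed.

\begin{theorem}[{\cite[Theorem 1.4]{LS}}]\label{thm:LS}
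If $F\in\F_q[x]$ has degree $k$ and $F(0)=0$, then $\gamma_F(n)\le C_{q,k}\,q^{(1-c_{q,k})n}$ for some $c_{q,k}>0$.
\end{theorem}

For $q>k$, the saving $c_{q,k}$ given by their proof has order $1/(k^4\log q)$. Bienvenu, L\^e and Wathodkar \cite{BLW} observed that coefficients in $R$ can be allowed, and treated equations in more variables. All of these arguments need $F$ to have a root in $R$.

The natural hypothesis is a local one. The polynomial $F$ is \emph{intersective} if it has a root in the completion $R_v$ for every monic irreducible $v$. This is necessary for $\gamma_F(n)=o(q^n)$. L\^e, Liu and Wooley \cite{LLW} proved the qualitative form of S\'ark\"ozy's theorem for a class of intersective polynomials that includes all those with $p\nmid k$.

We call $F$ \emph{tamely intersective} if $p\nmid k$ and, for every $v$, it has a root in $R_v$ whose multiplicity is not divisible by $p$. This covers every intersective polynomial with $k<p$. It also covers every intersective polynomial, however large its degree, for which $p$ divides neither the degree nor the multiplicity of any root. Our main result makes the saving in Theorem~\ref{thm:LS} independent of $q$ and extends it to this class.

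\begin{theorem}\label{thm:main}
For every $k\ge2$ there is $c_k>0$ with the following property. Let $q$ be any prime power, and let $F\in\F_q[t][x]$ have degree $k$. If $F$ is tamely intersective, or if $F$ has a root in $\F_q[t]$, then
\[
\gamma_F(n)\le C_{q,F}\,q^{(1-c_k)n}\qquad\text{for all }n.
\]
\end{theorem}

Over large fields we also improve the dependence on the degree.

\begin{theorem}\label{thm:large}
There is an absolute constant $c>0$ such that, if $q\ge q_0(k)$ and $F\in\F_q[t][x]$ is tamely intersective of degree $k\ge2$, then
\[
\gamma_F(n)\le C_{q,F}\,q^{(1-c/k^2)n}\qquad\text{for all }n.
\]
\end{theorem}

Here only the field has to be large, and the characteristic may be as small as $2$. When $p$ itself is large in terms of $k$, Theorem~\ref{thm:large} applies to every intersective polynomial, and in particular to every polynomial in Theorem~\ref{thm:LS}.

For an example, let $q$ be odd, and let $a,b$ be distinct monic irreducibles, each a square modulo the other. Then $h=(x^2-a)(x^2-b)(x^2-ab)$ is intersective but has no root in $R$. The polynomial $h^2g$ is tamely intersective for every $g\in R[x]$ that has no root in common with $h$ and satisfies $p\nmid 12+\deg g$.

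A saving that is valid for all $q$ cannot have order larger than $k^{-2}$.

\begin{proposition}\label{prop:lower}
If $q=p$ is an odd prime, $k=p-1$ and $F=x^k$, then $\gamma_F(n)\ge q^{(1-3/k^2)n-3}$.
\end{proposition}

Two questions are left open. We do not treat polynomials that neither have a root in $R$ nor are tamely intersective. Nor do we determine the optimal saving: for large $q$ it lies between $c/k^2$ and the value $1/k$ given by a greedy construction. Our constants are very small, so for a fixed small $q$ the exponent of Theorem~\ref{thm:LS} is numerically better where it applies.

The proof measures the major arc part of $1_A$ by a reflection positive multilinear form. We credit this strategy to the work over the integers \cite{O1,O2}, but we use no result from it, and construct the required measures in Lemma~\ref{lem:law}. The passage to subprogressions follows Lucier's method of auxiliary polynomials \cite{Lu}. For Theorem~\ref{thm:large} we estimate the minor arcs through a singular locus, as Sawin \cite{Saw} did for Waring's problem with $p>k$, following an idea of Pugin. We bound this locus by a descent on the degree which works in every characteristic.

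\medskip
\textit{Organization}. Section~2 contains four general lemmas. Section~3 treats tamely intersective polynomials and proves Theorem~\ref{thm:large}. Section~4 completes the proof of Theorem~\ref{thm:main} and proves Proposition~\ref{prop:lower}.

\section{Preliminary tools}

Write $R_{\le M}$ for the set of polynomials of degree at most $M$. For $\alpha\in\F_q((1/t))$, let $\res\alpha$ be the coefficient of $t^{-1}$, and put $e(\alpha)=\psi(\res\alpha)$, where $\psi(a)=\exp(2\pi i\operatorname{tr}(a)/p)$. Every character of a finite subgroup of $R$ has the form $z\mapsto e(\alpha z)$. We begin with an estimate for Weyl sums.

\begin{lemma}\label{lem:weyl}
Let $k\ge2$ and $p\nmid k$. There is $\kappa=\kappa(q,k)\in(0,\frac1{17k}]$, equal to $\frac1{17k}$ if $q\ge(4k+9)^{16k}$, such that the following holds when $M$ is large in terms of $q$ and $k$. Suppose that $f(y)=\beta y^k+(\text{lower terms})$ has coefficients in $\F_q((1/t))$, and that
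\[
|\E_{y\in R_{\le M}}\,e(f(y))|\ge q^{-\kappa M}.
\]
Then there is a nonzero $g\in R_{\le M/4}$ with $e(\beta gz)=1$ for all $z\in R_{\le kM-M/4}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.1]{LLW}, there are $c',C'>0$ depending on $q,k$ with the following property. If $\epsilon>0$, $M$ is large, and the average has modulus at least $q^{-\eta}$ with $0<\eta\le c'M$, then there are $a\in R$ and a monic $g$ with
\[
\deg g\le\epsilon M+C'\eta,\qquad \deg(g\beta-a)<-k(M+1)+\epsilon M+C'\eta.
\]
This proves the lemma for some $\kappa(q,k)>0$.

Now let $q\ge(4k+9)^{16k}$. We use Katz's theorem \cite[Theorem 4]{K} in the following form. Suppose that $P\in\F_q[y_1,\dots,y_s]$ has degree $k$ prime to $p$, and that the common zero locus of the partial derivatives of its leading form has codimension $\eta$ in affine space. Then $|\E\,\psi(P)|\le(4k+9)^{s+2}q^{-\eta/2}$.

Extend $\ell(z)=\res(\beta z)$ linearly to $\overline{\F}_q[t]$. Let $P_j$ be the space of polynomials over $\overline{\F}_q$ of degree at most $j$, regarded as binary forms of degree $j$. For $j\le M$ consider the cone
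\[
Y_j=\{y\in P_j:\ \ell(y^{k-1}P_{kM-(k-1)j})=0\}.
\]
The degree $k$ part of $\res f(y)$ is $\ell(y^k)$, whose partial derivatives vanish exactly on $Y_M$. Let $\eta$ be the codimension of $Y_M$. If $\eta>M/(4k)$, Katz's theorem bounds the average by $(4k+9)^3q^{-M/(16k)}$, contrary to the hypothesis. Hence $\eta\le M/(4k)$.

We claim that if $\eta<j\le M$ and $Y_j$ has codimension at most $\eta$, then so does $Y_{j-1}$. Let $Z$ be a component of $Y_j$ of largest dimension, and let $0\ne y\in Z$. Factor $y=zu$ with $u\in P_{\eta+1}$. The space $zP_{\eta+1}$ has dimension $\eta+2$, so it meets $Z$ in dimension at least $2$. Thus $zu'\in Y_j$ for some $u'$ not proportional to $u$. After moving common factors into $z$, we may assume that $u,u'$ are coprime forms of degree $s$, where $1\le s\le\eta+1$. The ideal $(u^{k-1},u'^{\,k-1})$ contains every form of degree at least $2(k-1)s$, and
\[
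kM-(k-1)(j-s)\ge M+(k-1)s\ge2(k-1)s.
\]
Therefore $z\in Y_{j-s}$, and $y$ is a linear form times an element of $Y_{j-1}$. This gives $\dim Z\le\dim Y_{j-1}+1$, proving the claim.

It follows that $Y_\eta$ contains some $y\ne0$. Then $g=y^{k-1}$ has degree at most $M/4$, and $\ell(gz)=0$ whenever $\deg z\le kM-M/4$. These are linear conditions on $g$ defined over $\F_q$, so they have a nonzero solution over $\F_q$.
\end{proof}

The next lemma is a crude form of global hypercontractivity; compare \cite{KLLM,GS}.

\begin{lemma}\label{lem:moment}
On a finite product of finite probability spaces $\Omega_v$, let $h=\sum_{\#D\le j}h_D$. Here $h_D$ is real, depends only on the coordinates in $D$, and has mean zero in each of them. Suppose that $\sum_{D\supset E}\|h_D(a,\cdot)\|_2^2\le K^2$ for every $E$ and every $a\in\Omega_E=\prod_{v\in E}\Omega_v$. Then $\|h\|_s\le2^{sj/2}K$ for every even $s\ge2$.
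\end{lemma}

\begin{proof}
Expand $\E h^s$ as a sum of terms $\E\, h_{D_1}\cdots h_{D_s}$. A term vanishes if some coordinate lies in exactly one $D_i$. For $I\subset\{1,\dots,s\}$ with $\#I\ge2$, let $E_I$ be the set of coordinates that lie in $D_i$ exactly for $i\in I$. Introduce a variable $z_I=(E_I,a_I)$ ranging over $\bigsqcup_E\Omega_E$, with each $\Omega_E$ given its probability measure. Then $\E h^s\le\int H_1\cdots H_s$. Here $H_i$ is a function of $(z_I)_{I\ni i}$, equal to $|h_D((a_I)_{I\ni i})|$ if these $E_I$ are disjoint with union $D$, and to zero otherwise.

Integrate the variables $z_I$ in decreasing order of the second smallest element of $I$. At each step use H\"older's inequality, with the $L^2$ norm for the two smallest indices of $I$ and the supremum norm for the others. For each $H_i$, all $L^2$ norms are then taken before all suprema. Once the variables in the suprema are fixed, each set $D$ arises in at most $2^{sj}$ ways. So each $H_i$ contributes at most $2^{sj/2}K$.
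\end{proof}

For the rest of the paper, put
\[
V=(\Z/6\Z)^{61},\qquad r=\#V,\qquad \delta=1/30,
\]
and write $\mathbf0=(0,\dots,0)$ and $\mathbf2=(2,\dots,2)$. The map $i\mapsto2a-1-i$ exchanges the half $\{a,a+1,a+2\}$ of $\Z/6\Z$ with its complement. A \emph{reflection} $\sigma$ of $V$ is such a map applied in one coordinate. It exchanges two halves $V^+$ and $V^-$. A measure on $\Omega^V$, with $\Omega$ finite, is \emph{reflection positive} if it is invariant under every reflection $\sigma$, and the form
\[
\langle H,H'\rangle=\int H\big((\omega_u)_{u\in V^+}\big)\,H'\big((\omega_{\sigma u})_{u\in V^+}\big)
\]
on real functions is positive semidefinite. Products of such measures are again reflection positive.

For a measure $\Lambda$ and real functions $g_u$ on $\Omega$, write $\Lambda((g_u))=\int\prod_ug_u(\omega_u)\,d\Lambda$. If $\Lambda$ is reflection positive, put $\|g\|_\Lambda=\Lambda(g,\dots,g)^{1/r}$. We recall the chessboard estimate of \cite{FILS}; see also \cite{CL}.

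\begin{lemma}\label{lem:holder}
If $\Lambda$ is reflection positive, then $|\Lambda((g_u))|\le\prod_u\|g_u\|_\Lambda$. In particular, $\|\cdot\|_\Lambda$ is a seminorm.
\end{lemma}

\begin{proof}
By rescaling, it suffices to prove the bound $\max_u\|g_u\|_\Lambda^r$. Among all tuples with entries in $\{g_u:u\in V\}$, choose one that maximizes $|\Lambda|$. By Cauchy--Schwarz, keeping one half and copying it onto the other half gives another maximizer. Keeping $\{5,0,1\}$, then $\{0,1,2\}$, then $\{1,2,3\}$ in one coordinate makes the tuple independent of that coordinate. Doing so in every coordinate gives a constant tuple. The triangle inequality follows by expanding $\Lambda(g+g',\dots,g+g')$.
\end{proof}

If $\Omega$ is an abelian group, call a measure on $\Omega^V$ \emph{invariant} if it is preserved by adding the same element to all entries. Under an invariant probability measure each entry is uniform. So if such a measure $\Lambda$ is reflection positive, then $\|\cdot\|_\Lambda$ is translation invariant and $|\E g|\le\|g\|_\Lambda\le\|g\|_r$.

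\begin{lemma}\label{lem:law}
Let $\Omega$ be an abelian group whose order $Q$ is large in terms of $k$. Let $T:\Omega\to[0,2k]$ have mean $1$ and nontrivial Fourier coefficients of modulus at most $4kQ^{-1/2}$. Then there are invariant probability measures $\Lambda,\Gamma,\Delta$ on $\Omega^V$, with $\Lambda=(1-\epsilon)\Gamma+\epsilon\Delta$ and $0\le\epsilon\le Q^{-3}$, such that:
\begin{enumerate}
\item[(i)] $\Lambda$ is reflection positive;
\item[(ii)] $T(\omega_{\mathbf2}-\omega_{\mathbf0})>0$ on the support of $\Gamma$;
\item[(iii)] under either $\Lambda$ or $\Gamma$, for each $u\in V$ and each nontrivial character $\xi$, the conditional expectation of $\xi(\omega_u)$ given all other entries has $L^2$ norm at most $\frac13Q^{-\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $k$. An oriented graph has no loops and at most one arc between any two vertices. For an oriented graph with $O(1)$ vertices and independent uniform $\omega_u$,
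\begin{equation}\label{eq:count}
\E\prod_{u\to u'}T(\omega_{u'}-\omega_u)=1+O(Q^{-1/2}).
\end{equation}
Indeed, we may replace the factors by $1$ one at a time, using the Fourier bound, because no other factor involves both ends of a given arc.

Now split the vertices into two parts, and let $K(\omega,\omega')$ be the product over the arcs between the parts. As an operator between $L^2$ spaces with uniform measure,
\begin{equation}\label{eq:op}
\|K-1\|_{\rm op}=O(Q^{-1/8}).
\end{equation}
To see this, bound the fourth power of the norm by $\E\prod_{i,j\in\{1,2\}}(K(\omega^{i},\omega'^{j})-1)$. Expand, and apply \eqref{eq:count} to the sixteen terms. Their main terms cancel.

\emph{The construction.} Define $s(i)=i+2(-1)^i$ on $\Z/6\Z$. This map commutes with the reflections, and neither $s$ nor $s^2$ has a fixed point. A \emph{pattern} $\Pi$ consists of a set $I\subset\{1,\dots,61\}$ and a partition $\pi_l$ of $\Z/6\Z$ for each $l\in I$. Let $V_\Pi$ be the quotient of $V$ in which the $l$th coordinate is replaced by its block in $\pi_l$, for $l\in I$. Draw an arc $u\to u'$ in $V_\Pi$ if $u'_l=s(u_l)$ for at least $31$ indices $l\notin I$. Since $2\cdot31>61$, this is an oriented graph. Give $\Omega^{V_\Pi}$ the density $\prod_{u\to u'}T(\omega_{u'}-\omega_u)$, and let $\mu_\Pi$ be the image of this measure in $\Omega^V$. It is invariant and has mass $1+O(Q^{-1/2})$.

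For a partition $\pi$ of $\Z/6\Z$, let $J(\pi)$ count the unordered pairs lying in a common block, with weights $2,0,1$ for pairs at distance $1,2,3$ respectively. Put $\lambda(\pi)=L^{J(\pi)}$, where $L=L(k)$ is large. Let $\Lambda$ be the normalization of
\[
\sum_\Pi Q^{-\#I/10}\prod_{l\in I}\lambda(\pi_l)\cdot\mu_\Pi .
\]
Let $\Gamma$ and $\Delta$ be the normalizations of the parts with $\#I\le30$ and $\#I\ge31$. Then $\epsilon=O(Q^{-3.1})$. If $\#I\le30$, there is an arc $\mathbf0\to\mathbf2$, which proves (ii).

\emph{Proof of (i).} Fix a reflection $\sigma$ in the coordinate $l$. It clearly preserves $\Lambda$. Fix also a pattern with $l\notin I$, and let $\mu$ be its measure. Let $\mu_\pi$ be the measure of the pattern obtained by adding $\pi_l=\pi$. It suffices to show that
\begin{equation}\label{eq:psd}
\langle H,H\rangle_\mu+Q^{-1/10}\sum_\pi\lambda(\pi)\langle H,H\rangle_{\mu_\pi}\ge0.
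\end{equation}

Call $\pi$ \emph{doubled} if each block is preserved by $\sigma$. In that case $\langle H,H\rangle_{\mu_\pi}=\int H^2d\mu_\pi$, and we denote this by $\|H\|_\pi^2$. In general, write each block as $X^+\cup\sigma X^-$, with $X^\pm$ in the positive half. Let $\pi^\pm$ be the doubled partition whose blocks are the nonempty sets $X^\pm\cup\sigma X^\pm$. The two halves of the graph for $\pi$ induce copies of the graphs for $\pi^+$ and $\pi^-$. As $T$ is bounded, the density for $\pi$ is at most a constant times the density of either copy, and hence times their geometric mean. Cauchy--Schwarz gives
\[
|\langle H,H\rangle_{\mu_\pi}|=O(\|H\|_{\pi^+}\|H\|_{\pi^-}),
\]
with a constant independent of $L$. Moreover, counting the pairs that join the two halves gives
\[
J(\pi^+)+J(\pi^-)-2J(\pi)=\sum_{\text{blocks}}(1_{X^+}-1_{X^-})^{\mathsf T}
\begin{pmatrix}2&0&1\\0&1&0\\1&0&2\end{pmatrix}(1_{X^+}-1_{X^-}).
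\]
The matrix is positive definite, so $\lambda(\pi)\le L^{-1/2}\sqrt{\lambda(\pi^+)\lambda(\pi^-)}$ unless $\pi$ is doubled. For large $L$, the sum over $\pi$ in \eqref{eq:psd} is therefore at least half the sum of its doubled terms. In particular it is at least $\frac12\|H\|_{\pi_0}^2$, where $\pi_0$ has blocks $\{i,\sigma i\}$.

In the graph for $\mu$ the two halves are disjoint mirror images. Let $d$ be the product over the arcs within the positive half. These include all arcs of the graph for $\pi_0$. So \eqref{eq:op} gives
\[
\langle H,H\rangle_\mu\ge(\E Hd)^2-O(Q^{-1/8})\,\E (Hd)^2\ge-O(Q^{-1/8})\|H\|_{\pi_0}^2 .
\]
This proves \eqref{eq:psd} for large $Q$.

\emph{Proof of (iii).} The conditional expectation is bounded by $1$, so its squared $L^2$ norm is at most its $L^1$ norm. The latter is the maximum of $|\E\,\xi(\omega_u)H|$ over functions $|H|\le1$ of the other entries. The pattern with $I=\emptyset$ contributes $O(Q^{-1/8})$, by \eqref{eq:op} with $\{u\}$ as one part. The other patterns have total mass $O(Q^{-1/10})$. So the $L^2$ norm is $O(Q^{-1/20})$, which suffices.
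\end{proof}

\section{S\'ark\"ozy's theorem for tamely intersective polynomials}

In this section $F$ is tamely intersective, with leading coefficient $f_k$. We let $n\to\infty$, and $O(\cdot)$ and $o(\cdot)$ may depend on $q$ and $F$. The plan is to pass to a subprogression on which a norm $\|\cdot\|_\Lambda$ of the major arc part of $1_A$ is essentially maximal. Maximality will let us replace $\Lambda$ by $\Gamma$ at little cost. On the other hand, the form given by $\Gamma$ is tiny when $A$ is $F$-free.

A \emph{place} $v$ is a monic irreducible or $\infty$. It has a local ring $R_v$, a uniformizer $\varpi_v$, and a residue field $\Omega_v$ of size $|v|=q^{\deg v}$. Here $R_\infty=\F_q[[1/t]]$ and $\deg\infty=1$. We identify a finite set $D$ of places with a divisor, so that $\deg D=\sum_{v\in D}\deg v$, and we put $\Omega_D=\prod_{v\in D}\Omega_v$. There are at most $2q^j$ such sets of degree $j$.

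Fix $B=B(k)\ge2^{r+4}$ so large that Lemma~\ref{lem:law} applies to every $Q>B$, and $kQ^{-1/2}\le\frac13Q^{-\delta}$ for these $Q$. Let $S$ be the set of places with $|v|\le B$. With $\kappa$ from Lemma~\ref{lem:weyl}, put
\[
m=\Big\lfloor\frac{n-1-\deg f_k}{k}\Big\rfloor,\qquad N_1=\Big\lfloor\frac{\kappa m}{10}\Big\rfloor,\qquad N=\Big\lfloor\frac{\delta N_1}{5r}\Big\rfloor .
\]

\subsection*{Subprogressions}
For each finite $v$ choose a root $\rho_v\in R_v$ of multiplicity $k_v$ prime to $p$. Let $j_v$ be the valuation of the coefficient of $y^{k_v}$ in $F(\rho_v+y)$. These coefficients are nonzero and have only finitely many minimal polynomials over $\F_q(t)$, so $j_v=0$ for almost all $v$. Let $\dd_0=\sum(j_v+1)v$, summed over the finite $v$ with $j_v>0$, $v\mid f_k$ or $v\in S$.

A \emph{level} is a divisor $\dd=\sum d_vv\ge\dd_0$ of degree at most $N$. Given a level, put $\ell_v=j_v+k_vd_v$ for finite $v$, and $\ell_\infty=\deg f_k+k(m-d_\infty)<n$. Define
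\begin{align*}
X_\dd&=\{x\in R_{\le m-d_\infty}:\ x\equiv\rho_v\bmod v^{d_v}\text{ for all finite }v\},\\
G_\dd&=\{z\in R_{\le\ell_\infty}:\ v^{\ell_v}\mid z\text{ for all finite }v\}.
\end{align*}
We give $x\in X_\dd$ and $z\in G_\dd$ local coordinates in $R_v$ by
\[
x_v=(x-\rho_v)/v^{d_v},\qquad z_v=z/v^{\ell_v},\qquad x_\infty=x/t^{m-d_\infty},\qquad z_\infty=z/t^{\ell_\infty}.
\]
By the Chinese remainder theorem, if $\sum b_v\deg v\le3m/4$, then the residues $x_v\bmod\varpi_v^{b_v}$ are independent and uniform for uniform $x\in X_\dd$. The same holds for $z\in G_\dd$. We refer to this as \emph{equidistribution}.

In these coordinates $F$ is given by polynomials $F_v\in R_v[y]$, that is, $F(x)_v=F_v(x_v)$. In particular $F(X_\dd)\subset G_\dd$. Let $\phi_v$ be the reduction of $F_v$ modulo $\varpi_v$. For finite $v$ with $d_v>0$ we have $d_v>j_v$, so $\phi_v$ is a monomial of degree $k_v$. For finite $v$ with $d_v=0$, it has degree $k$. At infinity it is a monomial of degree $k$. Thus $\deg\phi_v$ is always prime to $p$. This is where tameness is used. Put
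\[
Z_v=\{\phi_v(y):\ y\in\Omega_v,\ \phi_v'(y)\ne0\}.
\]
For $v\in S$ this set is nonempty, since it contains $\phi_v(1)$.

For $v\notin S$, let $T_v$ be the density of $\phi_v(y)$ when $y$ is uniform subject to $\phi_v'(y)\ne0$. By Weil's bound, $T_v$ satisfies the hypotheses of Lemma~\ref{lem:law}. We obtain measures $\Lambda_v=(1-\epsilon_v)\Gamma_v+\epsilon_v\Delta_v$, which depend on the level only through $d_v$. Let $\Omega$, $\Lambda$ and $\Gamma$ be the products of the $\Omega_v$, $\Lambda_v$ and $\Gamma_v$ over $v\notin S$ with $\deg v\le N_1$.

A \emph{frequency} is a family $\xi=(\xi_v)$ of characters of the groups $\Omega_v$, with finite support. Its degree is the degree of its support. By invariance, the conditional expectations in Lemma~\ref{lem:law}(iii) are orthogonal for distinct characters. Hence, if one of the functions $g_u$ on $\Omega$ involves only frequencies of degree greater than $J$, then
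\begin{equation}\label{eq:tail}
|\Lambda((g_u))|,\ |\Gamma((g_u))|\le q^{-\delta J}\prod_u\|g_u\|_{2r}.
\end{equation}

\subsection*{Lifts}
For $z\in G_\dd$ write $\bar z=(z_v\bmod\varpi_v)_v$. Let $f:G_\dd\to[0,1]$, let $E\supset S$ have degree at most $N_1$, and let $a\in\Omega_E$. For $J\le N_1$ define real functions on $\Omega$ by
\[
f_a^J=\sum_{\substack{\deg\xi\le J\\ \supp\xi\cap E=\emptyset}}\widehat f_a(\xi)\,\xi,\quad\text{where }\ \widehat f_a(\xi)=\E\big[f(z)\overline{\xi(\bar z)}\ \big|\ \bar z_E=a\big],
\]
and put $f^J=\E_{a\in\Omega_S}f_a^J$.

\begin{lemma}\label{lem:lift}
We have $\|f_a^J\|_2\le1$ and $\|f_a^J\|_{2r}\le q^{o(N)}$. Suppose that $D$ is disjoint from $E$, that $\deg(D\cup E)\le N_1$, and that $b\in\Omega_D$. Then $f_a^J(b,\cdot)$ and $f^J_{(a,b)}$ have the same coefficients at all frequencies of degree at most $J-\deg D$.
\end{lemma}

\begin{proof}
The first bound follows from Bessel's inequality and equidistribution. The last statement is Fourier inversion on $\Omega_D$.

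For the second bound, let $h_D$ be the part of $f_a^J$ with frequencies of support exactly $D$. A set of degree at most $N_1$ has at most $j=o(N)$ places. Fix $E'$ and $b\in\Omega_{E'}$. Expanding $\prod_{v\in E'}(|v|1_{\bar z_v=b_v}-1)$ shows that the coefficient of $\sum_{D\supset E'}h_D(b,\cdot)$ at any frequency $\xi$ that occurs in it is $\sum_{E''\subset E'}\pm\widehat f_{(a,b_{E''})}(\xi)$. Bessel's inequality then gives the hypothesis of Lemma~\ref{lem:moment} with $K=2^j$.
\end{proof}

The next lemma is the only step that uses $F$-freeness.

\begin{lemma}\label{lem:pair}
Let $f$ be the indicator function of an $F$-free subset of $G_\dd$. Let $E\supset S$ have degree at most $N_1$, and let $a,a'\in\Omega_E$ satisfy $a'-a\in\prod_{v\in E}Z_v$. Then
\[
\int f_a^{N_1}(\omega_{\mathbf0})\,f_{a'}^{N_1}(\omega_{\mathbf2})\,d\Gamma=O(q^{\deg E-\delta N_1}).
\]
\end{lemma}

\begin{proof}
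For $v\notin E$, let $\nu_v$ be the law of $\omega_{\mathbf2}-\omega_{\mathbf0}$ under $\Gamma_v$. For $v\in E$, let it be the point mass at $a'_v-a_v$. Write $\widehat\nu(\xi)=\prod_v\int\xi_v\,d\nu_v$. The integral in the lemma equals
\begin{equation}\label{eq:pair}
\sum_{\deg\xi\le N_1,\ \supp\xi\cap E=\emptyset}\widehat\nu(\xi)\,\overline{\widehat f_a(\xi)}\,\widehat f_{a'}(\xi).
\end{equation}
Each $\nu_v$ is supported on $Z_v$. So it is the image under $\phi_v$ of a probability density $w_v:\Omega_v\to[0,|v|]$ supported where $\phi_v'\ne0$. Regard $w_v$ as a function on $R_v$. For $x\in X_\dd$ and a character $\chi$ of $G_\dd$, put
\[
w(x)=\prod_{v\in E}w_v(x_v)\sum_{\substack{D\cap E=\emptyset\\ \deg D\le N_1}}\prod_{v\in D}(w_v(x_v)-1),\qquad W(\chi)=\E_{x\in X_\dd}\,w(x)\chi(F(x)).
\]
The weight $w$ is a sum of at most $4q^{N_1}$ terms, each bounded by $q^{2N_1}$. We claim that $W(\chi)=\widehat\nu(\xi)$ if $\chi(z)=\xi(\bar z)$ for a frequency with $\deg(\supp\xi\setminus E)\le N_1$, and that $W(\chi)=O(q^{-\delta N_1})$ otherwise. By equidistribution, distinct such frequencies give distinct characters.

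\emph{Major arcs.} Suppose that $\chi$ depends only on the residues $z_v\bmod\varpi_v^{b_v}$, where $\sum b_v\deg v\le m/2$. Then $\chi(z)=\prod_v\chi_v(z_v)$ for characters $\chi_v$ of $R_v$. Let $D_\chi$ be the set of $v\notin E$ with $\chi_v\ne1$. Put
\[
\tau_v=\E_{y\in R_v}w_v(y)\chi_v(F_v(y)),\qquad \tau'_v=\E_{y\in R_v}\chi_v(F_v(y)).
\]
Equidistribution gives
\[
W(\chi)=\prod_{v\in E}\tau_v\sum_{D\subset D_\chi,\ \deg D\le N_1}\ \prod_{v\in D}(\tau_v-\tau'_v)\prod_{v\in D_\chi\setminus D}\tau'_v .
\]
By Hensel's lemma, $F_v$ maps each residue class on which $\phi_v'\ne0$ uniformly onto a residue class. So if $\chi_v$ is nontrivial on $\varpi_vR_v$, then $\tau_v=0$ and $|\tau'_v|\le k/|v|$. Otherwise $\tau_v=\int\chi_v\,d\nu_v$. Using Lemma~\ref{lem:law}(iii) and Weil's bound in this second case, we find that $|\tau_v|,|\tau'_v|\le\frac13|v|^{-\delta}$ for all $v\in D_\chi$. If $\deg D_\chi>N_1$, this gives $|W(\chi)|\le q^{-\delta N_1}$. If not, then $W(\chi)=\prod_v\tau_v$. The claim follows for these $\chi$.

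\emph{Minor arcs.} Suppose that $\chi(z)=e(\alpha z)$ is not of this kind. The term of $w$ indexed by $D$ is constant on the parts of a partition of $X_\dd$ into sets $x_0+UR_{\le M}$. Here $U$ is the monic polynomial given by the finite part of $\dd+E+D$, and
\[
M=m-\deg(\dd+E+D)\ge m-3N_1 .
\]
Suppose that the average of $\chi\circ F$ on one part has modulus at least $q^{-\kappa M}$. By Lemma~\ref{lem:weyl}, $e(\alpha z)=1$ on $G'=gf_kU^kR_{\le kM-M/4}$ for some nonzero $g\in R_{\le M/4}$. The elements of $G'$ have degree at most $\ell_\infty$. Also $v^{\ell_v}\mid f_kU^k$, because $F_v$ has integral coefficients. So $G'\subset G_\dd$. This subgroup is defined by congruences $z_v\equiv0\bmod\varpi_v^{b_v}$, where $\sum b_v\deg v$ is its codimension. The codimension is at most $3kN_1+m/4+O(1)\le m/2$, contrary to our assumption on $\chi$. Hence $|W(\chi)|\le4q^{3N_1-\kappa m/2}\le4q^{-2N_1}$, and the claim is proved.

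Now let $\varphi=f1_{\bar z_E=a}$ and $\varphi'=f1_{\bar z_E=a'}$. Then
\[
\E_{z\in G_\dd,\,x\in X_\dd}\,w(x)\varphi(z)\varphi'(z+F(x))=\sum_\chi W(\chi)\,\overline{\widehat\varphi(\chi)}\,\widehat{\varphi'}(\chi).
\]
Only the at most $k$ roots of $F$ contribute to the left side, which is therefore $O(q^{3N_1+N-m})$. By the claim and Parseval's identity, the right side is $q^{-\deg E}$ times \eqref{eq:pair}, plus $O(q^{-\delta N_1})$. Here we have summed over the components $\xi_v$ with $v\in E$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}, and of Theorem~\ref{thm:main} for tamely intersective $F$]
Let $\theta\le1/(2r)$ be the largest number with $q^{\theta\deg S}\le1.01$. If $q>B$, then $S$ is empty and $\theta=1/(2r)$. We show that, for large $n$, every $F$-free set $A\subset R_{\le n-1}$ satisfies
\begin{equation}\label{eq:goal}
|A|<q^{n-\theta\delta N/10}.
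\end{equation}
This is a saving of $\theta\kappa\delta^2/(500rk)$ in the exponent. For $q>\max(B,(4k+9)^{16k})$, it equals $c/k^2$ with $c$ absolute. For each $k$ only finitely many other $q$ remain, so both statements follow.

Suppose that \eqref{eq:goal} fails. For a level $\dd$, let $Y(\dd)$ be the maximum of $\|f^N\|_\Lambda$ over the functions $f(z)=1_A(z_0+z)$ on $G_\dd$, with $z_0\in R$. Since $\E f^N=\E f$, averaging over cosets and Lemma~\ref{lem:lift} give
\[
q^{-\theta\delta N/10}\le Y(\dd)\le q^{o(N)}.
\]
Choose $\dd$ to maximize $Y(\dd)q^{-\theta\deg\dd}$. Put $Y=Y(\dd)$, and let $f$ attain this value. Comparison with $\dd_0$ shows that $\deg\dd\le N/2$. Also
\begin{equation}\label{eq:Y}
Y^r\ge q^{-\delta N/20}.
\end{equation}

\emph{Step 1: restrictions.} Let $D$ be disjoint from $S$ with $\deg D\le\delta N/4$, and let $a\in\Omega_S$ and $b\in\Omega_D$. Then $\dd'=\dd+S+D$ is a level, and the set $\{z:\bar z_{S\cup D}=(a,b)\}$ is a union of cosets of $G_{\dd'}$. Outside $S\cup D$, the two levels have the same coordinates and measures. So $f^N_{(a,b)}$ is obtained from the level $\dd'$ lifts of $1_A$ on these cosets by translating them, averaging out the coordinates in $D$, and averaging over the cosets. By translation invariance and convexity of the seminorm,
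\begin{equation}\label{eq:res1}
\|f^N_{(a,b)}\|_\Lambda\le Y(\dd')\le1.01\,q^{\theta\deg D}Y .
\end{equation}
By Lemma~\ref{lem:lift}, the difference $f_a^N(b,\cdot)-f^N_{(a,b)}$ involves only frequencies of degree greater than $N-\deg D$. Its $L^{2r}$ norm is at most $q^{\deg D/(2r)+o(N)}$. By \eqref{eq:tail} and \eqref{eq:Y}, its seminorm is at most $q^{-\delta N/(2r)}=o(Y)$. Hence
\begin{equation}\label{eq:res2}
\|f_a^N(b,\cdot)\|_\Lambda\le2q^{\theta\deg D}Y,\qquad \|f^N(b,\cdot)\|_\Lambda\le2q^{\theta\deg D}Y,
\end{equation}
where the second bound follows by averaging the first over $a$.

\emph{Step 2: the small places.} Fix $\zeta\in\prod_{v\in S}Z_v$. For $a\in\Omega_S$, let $\mathbf f_a$ be the tuple with $f_a^N$ at $\mathbf0$, with $f_{a+\zeta}^N$ at $\mathbf2$, and with $f^N$ elsewhere. Take a reflection whose halves separate $\mathbf0$ from $\mathbf2$. Then $\Lambda(\mathbf f_a)=\langle H_a,H'_a\rangle$, where $H_a$ and $H'_a$ are the products over the two halves. Both have the same average $H$ over $a$, and $\langle H,H\rangle=Y^r$. By Lemma~\ref{lem:holder} and \eqref{eq:res1} with $D=\emptyset$, both have squared length at most $1.01^2Y^r$. Their variances are thus at most $(1.01^2-1)Y^r$, and Cauchy--Schwarz gives
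\[
\E_a\Lambda(\mathbf f_a)=Y^r+\E_a\langle H_a-H,H'_a-H\rangle\ge0.9\,Y^r .
\]

\emph{Step 3: passing to $\Gamma$.} Expanding the product of the measures $\Lambda_v-\epsilon_v\Delta_v$ gives
\[
\prod_v(1-\epsilon_v)\cdot\Gamma=\sum_D\ \prod_{v\in D}(-\epsilon_v)\cdot\bigotimes_{v\in D}\Delta_v\otimes\bigotimes_{v\notin D}\Lambda_v .
\]
Evaluate this at $\mathbf f_a$. If $0<\deg D\le\delta N/4$, condition on all coordinates in $D$, and apply Lemma~\ref{lem:holder} and \eqref{eq:res2}. As $r\theta\le\frac12$, the term has modulus at most $2^rq^{-5\deg D/2}Y^r$. Every such $D$ has $q^{\deg D}>B$, so these terms total at most $2^{r+2}B^{-3/2}Y^r\le Y^r/4$. If $\deg D>\delta N/4$, the ordinary H\"older inequality and Lemma~\ref{lem:lift} bound the term by $q^{-3\deg D+o(N)}$. These terms total at most $q^{-\delta N/2+o(N)}=o(Y^r)$. Therefore
\begin{equation}\label{eq:lower}
\E_a\Gamma(\mathbf f_a)\ge Y^r/2 .
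\end{equation}

\emph{Step 4: an upper bound.} In $\mathbf f_a$, replace the entries at $\mathbf0$ and $\mathbf2$ by $f_a^{N_1}$ and $f_{a+\zeta}^{N_1}$. By \eqref{eq:tail}, this changes $\Gamma(\mathbf f_a)$ by at most $q^{-\delta N+o(N)}$. Expand the other $r-2$ entries into frequencies. This gives at most $(4q^{2N})^r$ terms, with coefficients of modulus at most $1$.

In a given term, let $D$ be the union of the supports of these frequencies, so that $\deg D\le rN$. Condition on all coordinates in $D$. The frequencies become constants of modulus $1$, and what remains is
\[
\int f_a^{N_1}(b,\omega_{\mathbf0})\,f_{a+\zeta}^{N_1}(b',\omega_{\mathbf2})\,d\Gamma,
\]
where $b'-b\in\prod_{v\in D}Z_v$ by Lemma~\ref{lem:law}(ii). Compare this with the integral in Lemma~\ref{lem:pair} for $E=S\cup D$ and the residues $(a,b)$ and $(a+\zeta,b')$. By Lemma~\ref{lem:lift}, their expansions of the form \eqref{eq:pair} differ only at frequencies of degree greater than $N_1-rN$. There $|\widehat\nu(\xi)|\le q^{-\delta(N_1-rN)}$. All four functions have $L^2$ norm at most $q^{rN/2}$. So each term is $O(q^{2rN-\delta N_1})$, and
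\[
|\Gamma(\mathbf f_a)|\le q^{-\delta N+o(N)}+O(q^{4rN-\delta N_1})\le q^{-\delta N+o(N)}.
\]
This contradicts \eqref{eq:Y} and \eqref{eq:lower}, and proves \eqref{eq:goal}.
\end{proof}

\section{S\'ark\"ozy's theorem for polynomials with a root}

The remaining case of Theorem~\ref{thm:main} has bounded characteristic. There we can apply the polynomial method over the prime field.

\begin{proof}[Proof of Theorem~\ref{thm:main} when $F$ has a root in $R$]
If $p>k$, then $F$ is tamely intersective and Section~3 applies. So let $p\le k$ and $q=p^s$. As in \cite{BLW}, replace $F(x)$ by $F(x_0+t^jx)$, where $x_0$ is a root and $j$ is large. This can only shrink the set of values, and now $0$ is the only root in $R$.

We use \cite[Theorem 1.3]{G}. It states that if $\Phi:\F_p^{m'}\to\F_p^{n'}$ is a polynomial map of degree at most $k$ with $p\nmid\#\Phi^{-1}(0)$, and $A-A$ meets the image of $\Phi$ only in $0$, then
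\[
|A|\le2p^{n'}\exp\big(-m'^2/(2n'k^2)\big).
\]
For a suitable $m=n/k+O_F(1)$, the map $F:R_{\le m}\to R_{\le n-1}$ is such a map over $\F_p$, with $m'=s(m+1)$ and $n'=sn$. Thus $\gamma_F(n)\le C_{q,F}\,q^n\exp(-sn/(2k^4))$. This is a saving of $1/(2k^4\log p)\ge1/(2k^4\log k)$.
\end{proof}

We end with the lower bound, which is a digit construction in the manner of Ruzsa \cite{R}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $C\subset\{0,\dots,p-2\}^p$ be a largest set of vectors with the same integer sum, viewed as a subset of $\F_p^p$. Its density is at least $(1-1/p)^p/(p-1)^2\ge p^{-3}$. Adding a nonzero vector of $\{0,1\}^p$ to an element of $C$ causes no reduction modulo $p$ and increases the sum. So no such vector lies in $C-C$.

For $z\in R$, let $L_i(z)\in\F_p^p$ list, for $a\in\F_p$, the coefficient of $(t-a)^{ki}$ in the expansion of $z$ about $a$. Let $A$ consist of the $z\in R_{\le n-1}$ with $L_i(z)\in C+h_i$ for all $0\le i\le n/(kp)$. By averaging, the shifts $h_i$ can be chosen so that
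\[
|A|\ge p^{\,n-3n/(kp)-3}\ge p^{(1-3/k^2)n-3}.
\]
Suppose that $z-z'=x^k\ne0$ with $z,z'\in A$, and put $i=\min_{a\in\F_p}\ord_{t-a}x$. Then $kpi\le\deg x^k<n$. Since $k=p-1$, the vector $L_i(x^k)$ is a nonzero element of $\{0,1\}^p$. It also lies in $C-C$, which is impossible. So $A$ is $F$-free.
\end{proof}

\end{document}
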